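\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathsf E}
\renewcommand{\P}{\mathsf P}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{TV}}
\DeclareMathOperator{\law}{Law}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}

\title{Unique ergodicity for fractional SDEs\\ with distributional drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

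\begin{document}
\maketitle

\begin{abstract}
We study the long-time behaviour of the equation
$$dX_t=F(X_t)\,dt+b(X_t)\,dt+dB_t,$$
where $B$ is a fractional Brownian motion with Hurst index $H\in(0,1/2)$, $F$ is Lipschitz and contractive, and $b$ is a distribution in the Besov space $\mathcal B^\alpha_{\infty,\infty}$. A stationary solution is known to exist for $\alpha>1/2-1/(2H)$. Its uniqueness was known only for $\alpha>1-1/(2H)$, and a rate of convergence only for small $b$. We prove that the stationary solution is unique in the whole range $\alpha>1/2-1/(2H)$, and that every solution converges to it in total variation at rate $\exp(-ct^{2H})$, whatever the size of $b$. The same rate holds on the torus, where the exponent $2H$ is optimal. On $\R^d$ the rate is exponential if $b$ has regularity above $1-1/(2H)$ outside a compact set. The proofs combine generalized couplings with stochastic sewing, as in the weak uniqueness theorem of Butkovsky and Mytnik, and apply them conditionally on a part of the noise.
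\end{abstract}

\tableofcontents

\section{Introduction}

For equations driven by Brownian motion, ergodic theorems are available for drifts so singular that only weak well-posedness is known. For fractional Brownian motion (fBM), the ergodic theory has so far stopped at the threshold of pathwise uniqueness. In this article we go beyond that threshold. We consider the $d$-dimensional equation
\begin{equation}\label{SDE}\tag{SDE}
dX_t=F(X_t)\,dt+b(X_t)\,dt+dB_t,\qquad t\ge0,
\end{equation}
where $B$ is an fBM with Hurst index $H\in(0,1/2)$, $F$ is a Lipschitz confining force, and $b\in\C^\alpha:=\mathcal B^\alpha_{\infty,\infty}$.

For $\alpha>1/2-1/(2H)$ we show that \eqref{SDE} has exactly one stationary solution and that it attracts all solutions at rate $\exp(-ct^{2H})$ (Theorem~\ref{t:main}). This is the entire range in which M\k{a}dry and Mayorcas \cite{MM25} constructed stationary solutions. The rate is exponential if $b$ has regularity above $1-1/(2H)$ outside a compact set (Theorem~\ref{t:exp}). This case contains all drifts for which uniqueness was proved in \cite{MM25}, as well as all compactly supported drifts in the larger range. On the torus we obtain the rate $\exp(-ct^{2H})$ and show that its exponent is optimal (Theorem~\ref{t:torus}). None of these results needs $b$ to be small. Earlier results are collected in Table~\ref{tab}.

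The difficulty is the following. Uniqueness of the stationary solution is proved in \cite{MM25} through the strong Feller property, which is obtained by differentiating the flow of the equation. This requires making sense of $\int\nabla b(X_r)\,dr$, and hence $\alpha>1-1/(2H)$. Below this threshold no flow is available, and it is not known whether $X$ is a function of the noise. The analytic methods of the Brownian case do not apply either, because $X$ is not Markov.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabularx}{\textwidth}{lXX}
\toprule
&$\alpha>1-\frac1{2H}$&$\frac12-\frac1{2H}<\alpha\le1-\frac1{2H}$\\
\midrule
Existence&\cite{MM25}&\cite{MM25}\\
Uniqueness&\cite{MM25}; \cite{DHL25} for small $b$&open\\
Rate of convergence&\cite{DHL25}: exponential for small $b$&open\\
\bottomrule
\end{tabularx}
\caption{Earlier results on stationary solutions of \eqref{SDE} with $b\in\C^\alpha$, $H<1/2$.}\label{tab}
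\end{table}

\subsection{Background, method and related work}

The ergodic theory of fractional SDEs was founded by Hairer \cite{Hai05}. For regular drifts that contract at large distances, he proved uniqueness of the stationary solution and an algebraic rate of convergence. Multiplicative noise is treated in \cite{HO07,FP17,DPT19}. Panloup and Richard \cite{PR20} obtained a stretched exponential rate for drifts that are nowhere expanding, and Li and Sieber \cite{LS22} an exponential rate when the expansion is small.

For $b\in\C^\alpha$, equation \eqref{SDE} without $F$ is strongly well posed if $\alpha>1-1/(2H)$, by the work of Catellier and Gubinelli \cite{CG16}. Weak existence for $\alpha>1/2-1/(2H)$ is due to Galeati and Gerencs\'er \cite{GG22}, and weak uniqueness in that range to Butkovsky and Mytnik \cite{BM24}. One should not count on pathwise uniqueness there: for Brownian noise and time-dependent drifts it can fail in the corresponding range \cite{HR26}.

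The long-time behaviour with distributional drift was studied for $H=1/2$ by Zhang and Zhao \cite{ZZ17}. For $H<1/2$ the closest works are \cite{MM25}, where the rate of convergence is left open, and the paper of Dareiotis, Haress and L\^e \cite{DHL25}, which gives an exponential rate when $b$ is small compared with the contraction constant of $F$. The latter authors consider superlinear $F$ in \cite{DHL26}; we do not.

Our starting point is the idea of \cite{BM24}. One solution is pushed towards another by a control, and the control is paid for by Girsanov's theorem. This is the generalized coupling of \cite{HMS11,KS20}. The distance between the two solutions is then estimated by L\^e's stochastic sewing lemma \cite{Le20}. In \cite{BM24} the method compares two drifts on a finite time interval. We use it to compare two initial conditions. Following the couplings by change of measure of Wang \cite{Wan11}, we let the strength of the control blow up at a fixed time, so that the solutions meet exactly.

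To repeat this step many times in spite of the memory, we split independent local pieces off the fBM and condition on the remainder. The splitting is in the spirit of finite range decompositions of Gaussian fields \cite{BGM04}. It turns the solution into a Markov chain in a random environment, a point of view familiar from \cite{GR23}. For Theorem~\ref{t:exp} we also use the principle that finite-dimensional controllability gives a lower bound on transition probabilities; see \cite{Shi17}.

Section~\ref{s:mr} contains the results and an outline of the proofs. Section~\ref{s:aux} collects auxiliary bounds. Well-posedness is proved in Section~\ref{s:wp} and the ergodic theorems in Section~\ref{s:erg}. Two standard arguments are given in Appendix~\ref{s:app}.

\medskip
\textbf{Convention on constants.} The letters $C,c$ stand for positive constants that may vary between occurrences. They may always depend on $d$, $H$, the regularity exponents, the constants $\kappa,L$ in \eqref{F} and $|F(0)|$. They depend on drifts only through the stated Besov norms.

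\section{Main results}\label{s:mr}

We write $f_{s,t}:=f_t-f_s$ for increments, $\|\cdot\|_m$ for the norm of $L_m(\Omega)$, and $\dtv(\mu,\nu):=\sup_A|\mu(A)-\nu(A)|$. The space $C_b^\infty$ consists of bounded smooth functions with bounded derivatives of all orders. Fix a smooth probability density $\varrho$ supported in the unit ball, and put $b_n:=b*n^d\varrho(n\,\cdot)$. If $b\in\C^\alpha$, then $b_n\in C^\infty_b$, $\|b_n\|_{\C^\alpha}\le\|b\|_{\C^\alpha}$, and $b_n\to b$ in $\C^{\alpha'}$ for every $\alpha'<\alpha$. Throughout, $H\in(0,1/2)$.

\subsection{Solutions and stationary solutions}

Given a two-sided $d$-dimensional Brownian motion $W$, the two-sided fBM is
\begin{equation}\label{mvn}
B_t=c_H\int_\R\bigl((t-r)_+^{H-\frac12}-(-r)_+^{H-\frac12}\bigr)\,dW_r,\qquad t\in\R .
\end{equation}
The restrictions $B^-$ and $W^-$ to $(-\infty,0]$ generate the same $\sigma$-algebra up to null sets \cite[Section~3]{Hai05}. We call $B$ an $(\F_t)_{t\ge0}$-fBM if $W^-$ is $\F_0$-measurable and $(W_t)_{t\ge0}$ is an $(\F_t)$-Brownian motion.

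\begin{definition}\label{d:sol}
A \emph{solution} of \eqref{SDE} is a pair $(X,B)$ on a filtered probability space, where $B$ is an $(\F_t)$-fBM and $(X_t)_{t\ge0}$ is continuous and adapted, such that
\begin{enumerate}
\item[(i)] $X_t=X_0+\int_0^tF(X_r)\,dr+K_t+B_t$ for $t\ge0$;
\item[(ii)] $\int_0^\cdot b_n(X_r)\,dr\to K$ in probability, uniformly on compact intervals;
\item[(iii)] $\sup_{0\le s<t\le T}\|K_{s,t}\|_2\,(t-s)^{-(1+H)/2}<\infty$ for every $T$.
\end{enumerate}
The law of $(X_0,B^-)$ is called the \emph{initial law} of the solution.
\end{definition}

Conditions (ii) and (iii) are weaker than their counterparts in \cite{BM24}, which involve all approximating sequences and all moments. As in \cite{Hai05}, $X_0$ may depend on the past of the noise: an initial law is any law whose second marginal is $\law(B^-)$.

\begin{definition}
A solution is \emph{stationary} if the law of
$$\theta_t(X,B):=\bigl((X_{t+s})_{s\ge0},(B_{t,t+s})_{s\in\R}\bigr)$$
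does not depend on $t\ge0$. For any solution, $\LL_t(X)$ denotes the law of the whole future $(X_{t+s},B_{t,t+s})_{s\ge0}$ on $C(\R_+,\R^{2d})$.
\end{definition}

\subsection{Unique ergodicity and rates of convergence}

We assume that for some $\kappa,L>0$ and all $x,y\in\R^d$
\begin{equation}\label{F}\tag{F}
|F(x)-F(y)|\le L|x-y|,\qquad\langle F(x)-F(y),x-y\rangle\le-\kappa|x-y|^2,
\end{equation}
and that
\begin{equation}\label{A}\tag{A}
b\in\C^\alpha,\qquad\alpha>\frac12-\frac1{2H}.
\end{equation}
Since $b$ may be large, the total drift $F+b$ need not be contractive.

\begin{theorem}\label{t:main}
Suppose that \eqref{F} and \eqref{A} hold. Then
\begin{enumerate}
\item[(i)] for every initial law, \eqref{SDE} has a solution, and it is unique in law;
\item[(ii)] \eqref{SDE} has a stationary solution $(X^*,B^*)$, and it is unique in law;
\item[(iii)] there exist $C,c>0$, depending on $\|b\|_{\C^\alpha}$, such that for every solution and every $t\ge0$
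$$\dtv(\LL_t(X),\LL_0(X^*))\le C\exp(-ct^{2H})+\P(|X_0|>e^{\kappa t/2}).$$
\end{enumerate}
\end{theorem}

The rate improves under an additional condition, which concerns only the behaviour of $b$ at infinity:
\begin{equation}\label{B}\tag{B}
b=b'\text{ on }\{|x|>r_0\}\quad\text{for some }r_0\ge0,\ b'\in\C^\beta,\ \beta>1-\frac1{2H}.
\end{equation}

\begin{theorem}\label{t:exp}
Suppose that \eqref{F}, \eqref{A} and \eqref{B} hold. Then there exist $C,c>0$, depending on $\|b\|_{\C^\alpha}$, $\|b'\|_{\C^\beta}$ and $r_0$, such that for every solution and every $t\ge0$
$$\dtv(\LL_t(X),\LL_0(X^*))\le Ce^{-ct}+\P(|X_0|>e^{\kappa t/2}).$$
\end{theorem}

For example, the drift $b=v\delta_0$ with $v\in\R^d$ belongs to $\C^{-d}$. Theorem~\ref{t:exp} applies to it for all $v$ when $H<1/(2d+1)$. The uniqueness theorem of \cite{MM25} needs $H<1/(2d+2)$.

On the torus no confinement is needed. In the next theorem, stationarity and the laws $\LL_t$ refer to $X$ taken modulo $\Z^d$.

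\begin{theorem}\label{t:torus}
Let $F=0$ and let $b$ be a $\Z^d$-periodic distribution satisfying \eqref{A}. Then parts (i) and (ii) of Theorem~\ref{t:main} hold, and every solution satisfies
$$\dtv(\LL_t(X),\LL_0(X^*))\le C\exp(-ct^{2H}),\qquad t\ge0 .$$
For $b=0$ and $X_0=0$, the left-hand side is at least $\frac12\exp(-2\pi^2t^{2H})$.
\end{theorem}

\begin{remark}
We do not know whether the rate on $\R^d$ is exponential under \eqref{F} and \eqref{A} alone.
\end{remark}

\subsection{Overview of the proofs}

We prove all rates for the smooth drifts $b_n$, with constants independent of $n$. The argument of \cite{BM24}, adapted to the force $F$ and to random initial conditions, transfers them to every solution of \eqref{SDE}.

\textbf{The noise as an environment.} We write
$$B=\Phi+\sum_{j=1}^N\zeta^j(\cdot-t_j),$$
where all terms are independent and each $\zeta^j$ moves only during a time interval of bounded length. Two solutions share $\Phi$, and we couple only the $\zeta^j$. If they meet, they stay together. If an attempt fails, the later $\zeta^j$ are unaffected. So it suffices to bound from below the probability of success of one attempt.

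\textbf{One attempt.} Let $\zeta^j$ be a Riemann--Liouville process run for unit time. At time $1-2^{-i}$ we observe the difference of the two solutions and remove it by a constant control during the next $2^{-i-1}$ units of time. By stochastic sewing, the singular drift meanwhile creates a new difference of order $2^{-i(1+\alpha H)}$, whatever the path $\Phi$ is. Removing a difference $\rho$ in time $2^{-i}$ costs $|\rho|2^{iH}$ in the Cameron--Martin norm. The costs are summable, and the solutions meet at time $1$. No continuity with respect to the initial condition is used.

\textbf{The number of attempts.} Each such $\zeta^j$ has a net displacement of order one. The sum of $N$ of them has variance of order $N$, which cannot exceed $\Var B_t=t^{2H}$. We show that $N\asymp t^{2H}$ is possible, and this gives Theorems~\ref{t:main} and~\ref{t:torus}.

To make $N\asymp t$ attempts we need pieces $\zeta^j$ that return to zero. They act on the final position only through the drift. Under \eqref{B} we use one bump to send the solution far from the origin, and a second bump, together with the contraction of $F$, to reach every point of a fixed ball. This gives Theorem~\ref{t:exp}.

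\section{Preliminaries and auxiliary bounds}\label{s:aux}

Lowering the exponents, we assume $\alpha<0$ and $\beta<0$. We also assume that $F$ is smooth and $F(0)=0$. Indeed, $\tilde F:=F*\varrho-(F*\varrho)(0)$ satisfies \eqref{F}, and $F-\tilde F$ is bounded and Lipschitz. Moving this difference into $b$ and $b'$ changes neither the set of solutions nor the assumptions. Put
\begin{equation}\label{exps}
\tau:=1+\alpha H,\qquad\sigma:=\frac{1+H}2,\qquad\delta:=\tau-\sigma .
\end{equation}
Condition \eqref{A} says exactly that $\delta>0$. In particular, $1>\tau>\sigma>1/2>H$.

For a process $\phi$ on an interval $I$, let $[\phi]_{\mu,m;I}:=\sup_{s<t\in I}\|\phi_{s,t}\|_m(t-s)^{-\mu}$. We omit $I$ when $I=[0,T]$. Conditional expectation given $\F_s$ is written $\E^s$.

In Sections~\ref{ss:tools} and~\ref{ss:int} we fix $T,a>0$ and an $(\F_t)$-Brownian motion $w$, and set
\begin{equation}\label{V}
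V_t:=a\int_0^t(t-r)^{H-\frac12}\,dw_r .
\end{equation}
Constants there may depend on $T$, $a$ and $m$. We often use the following \emph{restart property}. For each $s\ge0$, the process $V_{s,s+\cdot}$ is the sum of a continuous $\F_s$-measurable path and a process of the form \eqref{V} for the filtration $(\F_{s+t})_{t\ge0}$. By \eqref{mvn}, the same holds for $B_{s,s+\cdot}$, with $a=c_H$.

\subsection{Sewing and change of measure}\label{ss:tools}

\begin{proposition}[{\cite[Theorem~2.1]{Le20}}]\label{p:ssl}
Let $m\ge2$ and $\eps_1,\eps_2>0$. For $s\le t$ in an interval $I$, let $\Xi_{s,t}$ be $\F_t$-measurable. Suppose that for $s\le u\le t$
$$\|\Xi_{s,t}\|_m\le\Gamma_1(t-s)^{\frac12+\eps_1},\qquad
\|\E^s(\Xi_{s,t}-\Xi_{s,u}-\Xi_{u,t})\|_m\le\Gamma_2(t-s)^{1+\eps_2}.$$
Then the Riemann sums of $\Xi$ over partitions of $[s,t]$ converge in $L_m$ as the mesh tends to zero, and the norm of the limit is at most $C\Gamma_1(t-s)^{\frac12+\eps_1}+C\Gamma_2(t-s)^{1+\eps_2}$, where $C=C(m,\eps_1,\eps_2)$.
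\end{proposition}

Let $\Ent$ denote relative entropy. By \cite[Lemmas~2.5 and~2.6]{Tsy09},
\begin{equation}\label{pinsker}
\dtv(\mu,\nu)\le\Ent(\mu|\nu)^{1/2},\qquad\dtv(\mu,\nu)\le1-\tfrac12e^{-\Ent(\mu|\nu)}.
\end{equation}
Put $\mathcal Iu(t):=\int_0^t(t-r)^{-H-\frac12}u_r\,dr$. The following form of Girsanov's theorem is proved in Appendix~\ref{s:app}.

\begin{lemma}\label{l:ent}
Let $\xi$ be an $\F_0$-measurable element of a Polish space, and let $u$ be progressively measurable with $\int_0^T|u_r|\,dr<\infty$ a.s. Then, with paths considered on $[0,T]$,
$$\Ent\Bigl(\law\Bigl(\xi,V+\int_0^\cdot u_r\,dr\Bigr)\Bigm|\law(\xi,V)\Bigr)\le C\,\E\int_0^T|\mathcal Iu(t)|^2\,dt .$$
\end{lemma}

\subsection{Integral bounds that are uniform in the environment}\label{ss:int}

The next lemma is a version of the sewing bounds of \cite{BM24}. What matters for us is that the constant does not depend on the path $g$. The proof is in Appendix~\ref{s:app}.

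\begin{lemma}\label{l:reg}
Let $g$ be a continuous $\F_0$-measurable path, $\phi,\tilde\phi$ continuous adapted processes, $h\in C_b^\infty$, $m\ge2$, $\nu<0$ and $\mu\in(0,1]$. Suppose that
\begin{equation}\label{numu}
\nu H>-\tfrac12,\qquad(\nu-1)H+\mu>0 .
\end{equation}
Then for $0\le s\le t\le T$
\begin{equation}\label{reg1}
\Bigl\|\int_s^th(g_r+V_r+\phi_r)\,dr\Bigr\|_m\le C\|h\|_{\C^\nu}(t-s)^{1+\nu H}\bigl(1+[\phi]_{\mu,m}(t-s)^{\mu-H}\bigr).
\end{equation}
If moreover $(\nu-\frac12)H>-\frac12$, then
\begin{multline}\label{reg2}
\Bigl\|\int_s^t\bigl(h(g_r+V_r+\phi_r)-h(g_r+V_r+\tilde\phi_r)\bigr)dr\Bigr\|_m\\
\le C\|h\|_{\C^\nu}\Bigl(\sup_{r\le T}\|\phi_r-\tilde\phi_r\|_m^{\frac12}(t-s)^{1+(\nu-\frac12)H}+\bigl([\phi]_{\mu,m}+[\tilde\phi]_{\mu,m}\bigr)(t-s)^{1+(\nu-1)H+\mu}\Bigr).
\end{multline}
\end{lemma}

\begin{lemma}\label{l:apr}
Let $f\in C_b^\infty$ with $\|f\|_{\C^\alpha}\le M$, and let $m\ge2$. Let $\gamma$ be a continuous $\F_0$-measurable path, and let $u$ be progressively measurable with $U:=\sup_{t\le T}\|u_t\|_m<\infty$. Define $X$, $g$ and $\phi$ by
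$$X_t=\gamma_t+V_t+\int_0^t\bigl(F(X_r)+f(X_r)+u_r\bigr)dr,\qquad g_t=\gamma_t+\int_0^tF(g_r)\,dr,\qquad\phi=X-g-V.$$
Then the following hold with $C=C(M)$ independent of $\gamma$.
\begin{enumerate}
\item[(i)] $[\phi]_{\tau,m}\le C(1+U)$.
\item[(ii)] Let $u=0$, $h\in C_b^\infty$, and let $\nu<0$ satisfy \eqref{numu} with $\mu=\tau$. Then for $s\le t\le T$
$$\Bigl(\E^s\sup_{s\le t'\le t}\Bigl|\int_s^{t'}h(X_r)\,dr\Bigr|^m\Bigr)^{1/m}\le C\|h\|_{\C^\nu}(t-s)^{1+\nu H}.$$
In particular, this holds for $h=f$ and $\nu=\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $K:=\int_0^\cdot f(X_r)\,dr$ and $S:=[K]_{\tau,m}$, which is finite because $f$ is bounded. We have
\begin{equation}\label{phi}
\phi_t=\int_0^t\bigl(F(g_r+V_r+\phi_r)-F(g_r)\bigr)dr+K_t+\int_0^tu_r\,dr .
\end{equation}
The first integrand is at most $L(|V_r|+|\phi_r|)$ in absolute value. Gronwall's lemma therefore bounds $\sup_t\|\phi_t\|_m$, and then $[\phi]_{\tau,m}$, by $C(1+U+S)$.

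The pair $(\nu,\mu)=(\alpha,\tau)$ satisfies \eqref{numu}, since $(\alpha-1)H+\tau=2\delta$. For $\eta\in(0,1]$ and $t-s\le\eta$, bound \eqref{reg1} gives
$$\|K_{s,t}\|_m\le C(t-s)^\tau\bigl(1+(1+U+S)\eta^{\tau-H}\bigr).$$
A longer interval is a union of at most $2(t-s)/\eta$ intervals of length at most $\eta$. Hence
$$S\le C\eta^{\tau-1}+C\eta^{2\delta}(1+U+S).$$
Taking $\eta$ small, we get $S\le C(1+U)$, and (i) follows.

(ii) For $s=0$ and the unconditional expectation, the claim follows from (i), \eqref{reg1} and Kolmogorov's continuity criterion, as $m(1+\nu H)>1$. The constant is the same under $\P(\cdot\,|A)$ for every $A\in\F_0$ of positive probability, so the bound holds conditionally on $\F_0$. The restart property gives the case of general $s$.
\end{proof}

These two lemmas use only the Lipschitz property of $F$.

\subsection{Recurrence}

\begin{lemma}\label{l:det}
Let $\gamma,\eta$ be continuous paths vanishing at $0$, and let
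$$x_t=x_0+\int_0^tF(x_r)\,dr+\gamma_t+\eta_t,\qquad y_t=y_0+\int_0^tF(y_r)\,dr+\gamma_t .$$
Then $|x_t-y_t|\le e^{-\kappa t}|x_0-y_0|+(1+L/\kappa)\sup_{r\le t}|\eta_r|$.
\end{lemma}

\begin{proof}
The function $D:=x-y-\eta$ is $C^1$, and \eqref{F} gives $\frac12\frac d{dt}|D|^2\le-\kappa|D|^2+L|D||\eta|$.
\end{proof}

The Cameron--Martin space $\HH$ of $B$ is the image of $L_2(\R)$ under the kernel in \eqref{mvn}. By Plancherel's theorem, it consists of the continuous functions $h$ with $h_0=0$ and
\begin{equation}\label{cm}
\|h\|_\HH^2=C\iint_{\R^2}\frac{|h_{s,t}|^2}{|t-s|^{2+2H}}\,ds\,dt<\infty .
\end{equation}
If $h$ is Lipschitz and $\dot h$ has compact support, then also
\begin{equation}\label{cm2}
\|h\|_\HH^2=C\iint_{\R^2}\langle\dot h_s,\dot h_t\rangle|t-s|^{-2H}\,ds\,dt .
\end{equation}

\begin{lemma}\label{l:rec}
Let $X$ solve \eqref{SDE} with $b$ replaced by $f\in C_b^\infty$, where $\|f\|_{\C^\alpha}\le M$. There are $C,R,c>0$, depending on $M$, with the following properties.
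\begin{enumerate}
\item[(i)] If $X_0=0$, then $\sup_{t\ge0}\|X_t\|_2\le C$.
\item[(ii)] Let $t_1<\dots<t_N$ be integers with $t_1\ge t/2\ge0$. Outside an event of probability at most $2e^{-cN}+\P(|X_0|>e^{\kappa t/2})$, the inequality
\begin{equation}\label{near}
|X_{t_j}|+\sup_{0\le r\le2}|B_{t_j,t_j+r}|\le R
\end{equation}
fails for at most $N/10$ indices $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K:=\int_0^\cdot f(X_r)\,dr$. For integers $i\ge0$, put $\xi_i:=\sup_{r\le1}|K_{i,i+r}|$ and $\omega_i:=\sup_{r\le1}|B_{i,i+r}|$. Lemma~\ref{l:det} with $y=0$ gives $|X_{i+r}|\le e^{-\kappa r}|X_i|+C(\xi_i+\omega_i)$ for $r\in[0,1]$. By Lemma~\ref{l:apr}(ii), $\|\xi_i\|_2\le C$, and (i) follows by iteration.

For (ii), iteration shows that the left-hand side of \eqref{near} is at most
$$e^{-\kappa t_j}|X_0|+C\sum_{0\le i\le t_j+1}e^{-\kappa|t_j-i|}(\xi_i+\omega_i).$$
On $\{|X_0|\le e^{\kappa t/2}\}$, its sum over $j$ is therefore at most $N+C\sum_ia_i(\xi_i+\omega_i)$, with finitely many nonzero deterministic weights satisfying $0\le a_i\le1$ and $\sum_ia_i\le CN$. It suffices to show that each of $\sum a_i\xi_i$ and $\sum a_i\omega_i$ exceeds $CN$ with probability at most $e^{-cN}$.

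For the first sum we use the John--Nirenberg argument. By Lemma~\ref{l:apr}(ii), we have $\E^s\sup_{r\le1}|K_{s,s+r}|\le C_0$ for all $s$. This extends to bounded stopping times $s$, by discretization and the continuity of $K$. Let $T_0:=i$, and let $T_{k+1}$ be the first time $r>T_k$ at which $|K_{T_k,r}|=2C_0$. On $\{T_k\le i+1\}$ we have $\P(T_{k+1}\le i+1|\F_{T_k})\le1/2$. Hence $\P(\xi_i\ge2C_0k|\F_i)\le2^{-k}$, and so $\E^ie^{c\xi_i}\le2$ for some $c>0$. Jensen's inequality and successive conditioning give $\E\exp(c\sum a_i\xi_i)\le2^{\sum a_i}$. Markov's inequality then gives the required bound.

The second sum is a continuous seminorm of $B$ with mean at most $CN$. The Sobolev embedding on each interval $[i,i+1]$, together with \eqref{cm}, gives $\sum_i\omega_i(h)^2\le C\|h\|^2_\HH$ for $h\in\HH$. Hence $\sum a_i\omega_i(h)\le C\sqrt N\|h\|_\HH$. By the Gaussian concentration inequality, the sum exceeds its mean by $N$ with probability at most $e^{-cN}$.
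\end{proof}

\section{Well-posedness and existence of a stationary solution}\label{s:wp}

Fix $\alpha'<\alpha$ with $\alpha'>\frac12-\frac1{2H}$, and put $\eps_n:=\|b-b_n\|_{\C^{\alpha'}}$, so that $\eps_n\to0$. The proof of the next statement follows \cite{BM24}.

\begin{proposition}\label{p:appr}
Let $(X,B)$ be a solution of \eqref{SDE}. Let $X^n$ solve \eqref{SDE} with $b_n$ in place of $b$, with the same $X_0$ and $B$. Then the finite-dimensional distributions of $(X^n,B)$ converge to those of $(X,B)$.
\end{proposition}

\begin{proof}
Fix $T$. Write $X_0+B_t=\gamma_t+V_t$ for $t\ge0$, where $\gamma$ is $\F_0$-measurable and $V$ has the form \eqref{V}. Define $g$ as in Lemma~\ref{l:apr} and put $\phi:=X-g-V$. Then \eqref{phi} holds with $u=0$, and Definition~\ref{d:sol}(iii) gives $[\phi]_{\sigma,2}<\infty$. In this proof, constants may depend on this number, but not on $n$ or $\lambda$.

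For $\lambda\ge1$, let $Y$ solve
$$dY_t=(F+b_n)(Y_t)\,dt+\lambda(X_t-Y_t)\,dt+dB_t,\qquad Y_0=X_0 .$$
Put $\rho:=X-Y$ and $U:=\lambda\sup_{t\le T}\|\rho_t\|_2$. Gronwall's lemma shows that $U<\infty$.

\textbf{Step 1: the control is small.} We have $d\rho_t=-\lambda\rho_t\,dt+dA_t$, where
$$A_t:=\Bigl(K_t-\int_0^tb_n(X_r)\,dr\Bigr)+\int_0^t\bigl(b_n(X_r)-b_n(Y_r)\bigr)dr+\int_0^t\bigl(F(X_r)-F(Y_r)\bigr)dr .$$
For the first term we apply \eqref{reg1} with $h=b_k-b_n$, $\nu=\alpha'$, $\mu=\sigma$, and let $k\to\infty$ using Fatou's lemma. For the second we apply \eqref{reg2} with $\nu=\alpha$, $\mu=\sigma$ and $\tilde\phi=Y-g-V$. Here $[\tilde\phi]_{\sigma,2}\le C(1+U)$ by Lemma~\ref{l:apr}(i). Since $(\alpha-\frac12)H=\delta-\frac12$ and $(\alpha-1)H+\sigma=\delta$, we obtain
$$\|A_{s,t}\|_2\le C\Bigl(\eps_n+(U/\lambda)^{\frac12}(t-s)^{\frac12+\delta}+(1+U)(t-s)^{1+\delta}+(U/\lambda)(t-s)\Bigr).$$
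Inserting this into the identity $\rho_t=e^{-\lambda t}A_{0,t}+\lambda\int_0^te^{-\lambda(t-s)}A_{s,t}\,ds$ yields
$$U\le C\bigl(\lambda\eps_n+U^{\frac12}\lambda^{-\delta}+(1+U)\lambda^{-\delta}+U\lambda^{-1}\bigr).$$
Thus $U\le C(\lambda\eps_n+\lambda^{-\delta})$ for all $\lambda$ above a threshold that does not depend on $n$.

\textbf{Step 2: paying for the control.} Let $\tilde B_t:=B_t+\int_0^{t\vee0}\lambda\rho_r\,dr$ and $\xi:=(B^-,\gamma)$. Up to time $T$, the pair $(Y,\tilde B)$ is the same measurable function of $(\xi,V+\int_0^\cdot\lambda\rho_r\,dr)$ as $(X^n,B)$ is of $(\xi,V)$. The operator $\mathcal I$ is bounded on $L_2([0,T])$. By Lemma~\ref{l:ent} and \eqref{pinsker}, the laws of these two pairs up to time $T$ are within $CU$ in total variation. Moreover, $\|X_t-Y_t\|_2+\|B_t-\tilde B_t\|_2\le CU$ for $t\in[0,T]$.

Hence, for a bounded Lipschitz function $\varphi$ of finitely many coordinates up to time $T$,
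$$|\E\varphi(X,B)-\E\varphi(X^n,B)|\le C_\varphi(\lambda\eps_n+\lambda^{-\delta}).$$
Let $n\to\infty$ and then $\lambda\to\infty$.
\end{proof}

\begin{lemma}\label{l:comp}
Let $(X^n,B^n)$ solve \eqref{SDE} with $b_n$ in place of $b$, and suppose that $(X_0^n)$ is tight. Then $(X^n,B^n)$ is tight for locally uniform convergence, and every limit point is the law of a solution of \eqref{SDE}.
\end{lemma}

\begin{proof}
Let $W^n$ be the Brownian motion associated with $B^n$, and let $K^n:=\int_0^\cdot b_n(X^n_r)\,dr$. By Lemma~\ref{l:apr}(ii), $[K^n]_{\tau,2}$ is bounded in $n$ for each $T$. As $\tau>1/2$, the sequence $(K^n)$ is tight. The path $X^n$ is a fixed continuous function of $(X^n_0,K^n+B^n)$. Thus $(X^n,K^n,B^n,W^n)$ is tight. Let $(X,K,B,W)$ be a limit point.

The law of $(B^n,W^n)$ does not depend on $n$, so \eqref{mvn} holds. The increments of $W$ after time $t$ are independent of $(X,W)$ up to time $t$, since independence is preserved by weak limits. Hence $B$ is an fBM for the filtration generated by $(X,W)$. Properties (i) and (iii) of Definition~\ref{d:sol} pass to the limit. Finally, Lemma~\ref{l:apr}(ii) with $\nu=\alpha'$ gives
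$$\E\sup_{t\le T}\Bigl|\int_0^tb_k(X^n_r)\,dr-K^n_t\Bigr|^2\le C(\eps_k+\eps_n)^2 .$$
Letting $n\to\infty$ along the subsequence, and then $k\to\infty$, proves property (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(i) and of existence in Theorem~\ref{t:main}(ii)]
Existence for a given initial law follows from Lemma~\ref{l:comp}. In Proposition~\ref{p:appr}, the law of $(X^n,B)$ is determined by the initial law. This gives uniqueness.

Next, let $\hat X^n$ solve the equation with $b_n$ and $\hat X^n_0=0$. Let $T_n$ be independent of $B$ and uniform on $[0,n]$. Then $(X^n,B^n):=\theta_{T_n}(\hat X^n,B)$ solves the same equation, and $\|X_0^n\|_2\le C$ by Lemma~\ref{l:rec}(i). The laws of $\theta_t(X^n,B^n)$ and $(X^n,B^n)$ are within $t/n$ in total variation, and $\theta_t$ is continuous. Therefore Lemma~\ref{l:comp} provides a stationary solution $(X^*,B^*)$, and
\begin{equation}\label{mom}
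\|X^*_0\|_2\le C.\qedhere
\end{equation}
\end{proof}

\section{Proofs of the ergodic theorems}\label{s:erg}

We fix $n$ and write $f:=b_n$ and $M:=\|b\|_{\C^\alpha}$. A \emph{regular solution} is a solution of \eqref{SDE} with $f$ in place of $b$. It is a deterministic function of $(X_0,B)$. No constant below depends on $n$.

\subsection{Splitting the noise}

\begin{lemma}\label{l:split}
Let $N,\ell\ge2$ and $t_1\ge0$ be integers, and put $t_j:=t_1+(j-1)\ell$. Let $\zeta^1,\dots,\zeta^N$ be independent copies of a process $\zeta$ of one of the following two types, extended by zero to negative times.
\begin{enumerate}
\item[(a)] $\zeta_t=V_{t\wedge1}$, with $V$ as in \eqref{V}. In this case assume $N^{1-2H}\le\ell^{2H}$.
\item[(b)] $\zeta_t=aZ_1\psi_t+aZ_2\psi_{t-1}$, where $\psi\colon\R\to\R$ is Lipschitz and supported in $[0,1]$, and $Z=(Z_1,Z_2)$ is a standard Gaussian vector in $\R^{2d}$.
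\end{enumerate}
There is $a>0$, depending only on $H$ and $\psi$, and a continuous centred Gaussian process $\Phi$, independent of $(\zeta^j)$, such that
\begin{equation}\label{split}
B:=\Phi+\sum_{j=1}^N\zeta^j(\cdot-t_j)
\end{equation}
is a two-sided fBM.
\end{lemma}

\begin{proof}
The coordinates are independent, so we take $d=1$. The sum in \eqref{split} has the form $t\mapsto a\langle\chi,e_t\rangle$, where $\chi$ is a white noise on a Hilbert space $\mathcal E$. This space is $L_2([0,1])^N$ in case (a) and $\R^{2N}$ in case (b). For $v\in\mathcal E$, put $h^v_t:=\langle v,e_t\rangle$. We claim that
\begin{equation}\label{dom}
\|h^v\|_\HH\le C_1\|v\|_{\mathcal E},
\end{equation}
with $C_1$ independent of $N$, $\ell$ and $t_1$.

Suppose \eqref{dom} holds, and take $a=1/C_1$. For every finitely supported signed measure $\pi$ on $\R$,
$$\Var\int a\langle\chi,e_t\rangle\,\pi(dt)=\sup_{\|v\|\le1}\Bigl(a\int h^v\,d\pi\Bigr)^2\le\sup_{\|h\|_\HH\le1}\Bigl(\int h\,d\pi\Bigr)^2 .$$
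The right-hand side is the variance of the integral of an fBM against $\pi$. So the difference of the two covariances is nonnegative definite, and we take it as the covariance of $\Phi$. Since $\E|\Phi_{s,t}|^2\le C|t-s|^{2H}$, the process $\Phi$ has a continuous version.

It remains to prove \eqref{dom}. If functions $h^j$ vanish outside disjoint open intervals, then for each pair $s,t$ at most two of the increments $h^j_{s,t}$ are nonzero. By \eqref{cm},
\begin{equation}\label{disj}
\Bigl\|\sum_jh^j\Bigr\|_\HH^2\le2\sum_j\|h^j\|_\HH^2 .
\end{equation}
This settles case (b).

In case (a), $h^v_t=\sum_jk^j_{(t-t_j)\wedge1}$, where $k^j_t:=\int_0^1(t-r)_+^{H-1/2}v^j_r\,dr$. We have $\|k^j\|_\HH=C\|v^j\|$ and $|k^j_1|\le C\|v^j\|$. The fractional Hardy inequality \cite[Chapter~5]{KP03} states that, for continuous $k$ and $H\in(0,1/2)$,
$$\int_{-\infty}^1\frac{|k_{t,1}|^2}{(1-t)^{1+2H}}\,dt\le C\iint_{(-\infty,1)^2}\frac{|k_{s,t}|^2}{|t-s|^{2+2H}}\,ds\,dt .$$
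Together with \eqref{cm}, it gives $\|k^j_{\cdot\wedge1}\|_\HH\le C\|v^j\|$.

Let $\vartheta_t:=(t\vee0)\wedge1$, which belongs to $\HH$. The functions $k^j_{\cdot\wedge1}-k^j_1\vartheta$ vanish outside $(0,1)$, so their shifts are handled by \eqref{disj}. For the remaining part, \eqref{cm2} gives
\begin{align*}
\Bigl\|\sum_jk^j_1\vartheta_{\cdot-t_j}\Bigr\|_\HH^2&\le C\sum_{i,j}|k^i_1||k^j_1|(1+\ell|i-j|)^{-2H}\\
&\le C(1+\ell^{-2H}N^{1-2H})\sum_j|k^j_1|^2\le C\|v\|^2_{\mathcal E}.\qedhere
\end{align*}
\end{proof}

Fix a splitting \eqref{split}. In both cases $\zeta$ is constant after time $2$. For a continuous path $\gamma$ on $[0,2]$ with $\gamma_0=0$, let $Q(x,\gamma)$ be the law of $X_2$, where
$$X_t=x+\int_0^t(F+f)(X_r)\,dr+\gamma_t+\zeta_t .$$
Put $\Phi^j:=(\Phi_{t_j,t_j+r})_{r\in[0,2]}$.

For any solution, $X_0$ is conditionally independent of $B$ given $B^-$, and in \eqref{split} we have $B^-=\Phi^-$. We may therefore realize any regular solution by drawing $X_0$ from its conditional law given $\Phi^-$, independently of everything else. We use this realization below.

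\begin{lemma}\label{l:coup}
Let $\eps\in(0,1)$, and let $\G$ be a set of pairs $(x,\gamma)$ such that
\begin{equation}\label{over}
\dtv(Q(x,\gamma),Q(y,\gamma))\le1-\eps\quad\text{whenever }(x,\gamma),(y,\gamma)\in\G .
\end{equation}
Let $X$ be a regular solution such that, outside an event of probability $p_X$, we have $(X_{t_j},\Phi^j)\in\G$ for at least $2N/3$ indices $j$. Let $Y$ be another one, with the corresponding probability $p_Y$. Then for $t\ge t_N+2$
$$\dtv(\LL_t(X),\LL_t(Y))\le p_X+p_Y+(1-\eps)^{N/3}.$$
\end{lemma}

\begin{proof}
Draw $\Phi$, $X_0$ and $Y_0$. We construct the pieces $\zeta^j$ for $X$ and $\tilde\zeta^j$ for $Y$ successively. If $X_{t_j}=Y_{t_j}$, take $\zeta^j=\tilde\zeta^j$, independent of all that has been drawn. Otherwise, draw $(X_{t_j+2},Y_{t_j+2})$ from a maximal coupling of $Q(X_{t_j},\Phi^j)$ and $Q(Y_{t_j},\Phi^j)$. Then draw $\zeta^j$ and $\tilde\zeta^j$ from their conditional laws given these endpoints. Each of the two sequences is i.i.d.\ and independent of $(\Phi,X_0,Y_0)$, so both solutions have the required laws.

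Let $n_j$ be the number of $i\le j$ with $\dtv(Q(X_{t_i},\Phi^i),Q(Y_{t_i},\Phi^i))\le1-\eps$. Then
$$(1-\eps)^{-n_j}\mathbf 1(X_{t_j+2}\ne Y_{t_j+2}),\qquad j=1,\dots,N,$$
is a supermartingale with mean at most $1$. Outside an event of probability $p_X+p_Y$ we have $n_N\ge N/3$. Hence
$$\P(X_{t_N+2}\ne Y_{t_N+2})\le p_X+p_Y+(1-\eps)^{N/3}.$$
After time $t_N+2$, the increments of both noises are those of $\Phi$. So if the solutions agree at that time, their futures agree.
\end{proof}

\subsection{Generalized coupling in a fixed environment}

The following lemma is the main step towards Theorems~\ref{t:main} and~\ref{t:torus}.

\begin{lemma}\label{l:key}
Let $\zeta$ be as in Lemma~\ref{l:split}(a). There is $C=C(M)$ such that for all $x,y\in\R^d$ and all $\gamma$
$$\dtv(Q(x,\gamma),Q(y,\gamma))\le1-\tfrac12\exp\bigl(-C(1+|x-y|)^2\bigr).$$
\end{lemma}

\begin{proof}
The evolution on $[1,2]$ is deterministic, so it suffices to compare the laws at time $1$. Let $s_i:=1-2^{-i}$ for $i\ge0$. On $[0,1)$ define
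\begin{align*}
X_t&=x+\int_0^t(F+f)(X_r)\,dr+\gamma_t+V_t,\\
Y_t&=y+\int_0^t(F+f)(Y_r)\,dr+\gamma_t+V_t+\int_0^tu_r\,dr,
\end{align*}
where $\rho:=X-Y$ and $u_r:=2^{i+1}\rho_{s_i}$ for $r\in[s_i,s_{i+1})$.

\textbf{Step 1: the solutions meet.} For $t\in[s_i,s_{i+1}]$ we have
\begin{equation}\label{rho}
\rho_t=\bigl(1-2^{i+1}(t-s_i)\bigr)\rho_{s_i}+\int_{s_i}^t\bigl(F(X_r)-F(Y_r)\bigr)dr+\int_{s_i}^tf(X_r)\,dr-\int_{s_i}^tf(Y_r)\,dr .
\end{equation}
On this interval the control is $\F_{s_i}$-measurable. After a restart at $s_i$, it can be included in the path $\gamma$ of Lemma~\ref{l:apr}. Part (ii) of that lemma then bounds the $L_2$ norm of each of the last two integrals by $C2^{-i\tau}$, regardless of the size of the control.

By Gronwall's lemma, $\|\rho_t\|_2\le C(\|\rho_{s_i}\|_2+2^{-i\tau})$ on $[s_i,s_{i+1}]$. The first term of \eqref{rho} vanishes at $t=s_{i+1}$. Therefore
$$\|\rho_{s_{i+1}}\|_2\le C2^{-i}\|\rho_{s_i}\|_2+C2^{-i\tau},$$
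and by induction
\begin{equation}\label{rhoi}
\|\rho_{s_i}\|_2\le C(1+|x-y|)2^{-i\tau}.
\end{equation}
In particular, $\int_0^1|u_r|\,dr=\sum_i|\rho_{s_i}|<\infty$ a.s. Thus $Y$ extends continuously to $t=1$, solves its equation on $[0,1]$, and $Y_1=X_1$ a.s.

\textbf{Step 2: the cost is finite.} The function $\mathcal I\mathbf 1_{[0,1]}$ is bounded and decays like $t^{-H-1/2}$, so it belongs to $L_2(\R_+)$. By scaling,
$$\bigl\|\mathcal I\bigl(2^{i+1}\mathbf 1_{[s_i,s_{i+1})}\bigr)\bigr\|_{L_2(\R_+)}=C2^{iH}.$$
Since $\tau>H$, bound \eqref{rhoi} gives
$$\Bigl(\E\int_0^1|\mathcal Iu(t)|^2\,dt\Bigr)^{1/2}\le C\sum_i2^{iH}\|\rho_{s_i}\|_2\le C(1+|x-y|).$$
Now $X_1=Y_1$ is the value at time $1$ of the solution started from $y$ and driven by $\gamma+V+\int_0^\cdot u_r\,dr$. By Lemma~\ref{l:ent}, the relative entropy of its law with respect to the law of the same solution without control is at most $C(1+|x-y|)^2$. The second inequality in \eqref{pinsker} completes the proof.
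\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t:main}]
Let $t$ be large, and put
$$t_1:=\lceil t/2\rceil,\qquad N:=\lfloor t^{2H}/8\rfloor,\qquad\ell:=\lceil t^{1-2H}\rceil+1 .$$
Then $N^{1-2H}\le\ell^{2H}$ and $t_N+2\le t$. We use the splitting of Lemma~\ref{l:split}(a) and the set $\G:=\{(x,\gamma):|x|\le R\}$, with $R$ from Lemma~\ref{l:rec}. Condition \eqref{over} holds by Lemma~\ref{l:key}. By Lemmas~\ref{l:rec}(ii) and~\ref{l:coup}, any two regular solutions satisfy
\begin{equation}\label{two}
\dtv(\LL_t(X),\LL_t(Y))\le C\exp(-ct^{2H})+\P(|X_0|>e^{\kappa t/2})+\P(|Y_0|>e^{\kappa t/2}).
\end{equation}
After enlarging $C$, this holds for all $t\ge0$.

The total variation distance between laws on path space is the supremum of the differences of integrals of Lipschitz cylinder functions with values in $[0,1]$. It is therefore lower semicontinuous under convergence of finite-dimensional distributions. By Proposition~\ref{p:appr}, \eqref{two} holds for any two solutions of \eqref{SDE}. Taking $Y=X^*$ and using \eqref{mom} proves (iii).

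If $X$ is stationary, letting $t\to\infty$ in (iii) shows that $\LL_0(X)=\LL_0(X^*)$. For a stationary solution and any $t>0$, the law $\LL_0(X)$ determines the law of $((X_s)_{s\ge0},(B_s)_{s\ge-t})$, by applying $\theta_t$. Hence the two stationary solutions have the same law.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:torus}]
Proposition~\ref{p:appr} and Lemmas~\ref{l:comp} and~\ref{l:key} use only the Lipschitz property of $F$, so they hold for $F=0$. The drift $b_n$ is periodic, and we may translate a regular solution by an element of $\Z^d$ so that it starts in $[0,1)^d$. This replaces Lemma~\ref{l:rec}(i) in the construction of a stationary solution.

Apply Lemma~\ref{l:coup} to states taken modulo $\Z^d$. Any two states have representatives at distance at most $\sqrt d$. By Lemma~\ref{l:key}, we may take for $\G$ the set of all pairs, so that $p_X=p_Y=0$. The upper bound and the uniqueness follow as in the previous proof.

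If $b=0$, a stationary solution is obtained by taking $X^*_0$ uniform on the torus and independent of the noise. For $X_0=0$, the first coordinate of $X$ satisfies $\E\cos(2\pi X^1_t)=\exp(-2\pi^2t^{2H})$, while the same expectation vanishes for $X^*$. This gives the lower bound.
\end{proof}

\subsection{The exponential rate}

Assume \eqref{B} and put $f':=b'_n$. Then $f=f'$ on $\{|x|>r_0+1\}$. Constants may now depend on $M$ and $\|b'\|_{\C^\beta}$. We first choose the function $\psi$ of Lemma~\ref{l:split}(b).

\begin{lemma}\label{l:bump}
There are $c_0>0$ and a Lipschitz function $\psi\colon\R\to[0,1]$ supported in $[0,1]$, depending only on $\kappa$ and $L$, such that the solution of $y^{p,z}_t=p+\int_0^tF(y^{p,z}_r)\,dr+z\psi_t$ satisfies
$$\langle y^{p,z}_1-y^{p,0}_1,z\rangle\le-c_0|z|^2,\qquad p,z\in\R^d .$$
\end{lemma}

\begin{proof}
Let $\psi$ be the tent function of height $1$ on $[1-\eta,1]$, and put $D:=y^{p,z}-y^{p,0}$. Then $D=0$ on $[0,1-\eta]$, and $|D|\le C|z|$ by Lemma~\ref{l:det}. Hence $|D_t-z\psi_t|\le C\eta|z|$ for $t\le1$. By \eqref{F},
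$$\langle D_1,z\rangle=\int_{1-\eta}^1\langle F(y^{p,0}_r+D_r)-F(y_r^{p,0}),z\rangle\,dr\le-\frac{\kappa\eta}2|z|^2+C\eta^2|z|^2 .$$
It remains to take $\eta$ small.
\end{proof}

Let $X$ be a regular solution and fix $s\ge0$. For $z=(z_1,z_2)\in\R^{2d}$, let $X^z$ be the solution on $[0,2]$ that starts from $X_s$, has drift $F+f$, and is driven by
$$t\mapsto B_{s,s+t}+z_1\psi_t+z_2\psi_{t-1}.$$
Define $\hat X^z$ in the same way, but with $f'$ in place of $f$ on $[1,2]$. Put
$$K^z_t:=\int_0^{t\wedge1}f(\hat X^z_r)\,dr+\int_{t\wedge1}^tf'(\hat X_r^z)\,dr,\qquad J^z_t:=\partial_{z_2}\hat X^z_t,\qquad m:=2d .$$
Below, $|\cdot|_\infty$ is the supremum norm on $[0,2]$, and $D(x,r)$ is the closed ball with centre $x$ and radius $r$. Estimates of the next type are known from \cite{GG22,MM25}. We give a short proof of the version we need.

\begin{lemma}\label{l:jac}
We have $\E^s\bigl(|K^z|_\infty^m+|J^z|_\infty^m\bigr)\le C$, uniformly in $s$ and $z$.
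\end{lemma}

\begin{proof}
The bound on $K^z$ follows from Lemma~\ref{l:apr}(ii), applied on $[0,1]$ to $f$, and on $[1,2]$ to $f'$ with $\beta$ in place of $\alpha$.

The process $J=J^z$ vanishes on $[0,1]$. On $[1,2]$ it solves
$$J_t=\psi_{t-1}\,\mathrm{Id}+\int_1^tdA_r\,J_r,\qquad A_t:=\int_1^t\nabla(F+f')(\hat X^z_r)\,dr .$$
Let $\mu:=1+(\beta-1)H$. By \eqref{B}, $\mu>1/2$. We apply Lemma~\ref{l:apr}(ii), again with $\beta$ in place of $\alpha$, to $h=\nabla f'$ and $\nu=\beta-1$. Both conditions in \eqref{numu} reduce to $\mu>1/2$. Since $\nabla F$ is bounded, we get
\begin{equation}\label{Acond}
\E^{s+u}|A_{u,t}|^m\le C(t-u)^{m\mu},\qquad1\le u\le t\le2 .
\end{equation}

Put $\Xi_{r,t}:=A_{r,t}J_r$, so that $\Xi_{r,t}-\Xi_{r,u}-\Xi_{u,t}=-A_{u,t}J_{r,u}$. By \eqref{Acond},
$$\|\Xi_{r,t}\|_m\le C(t-r)^\mu\|J_r\|_m,\qquad\|A_{u,t}J_{r,u}\|_m\le C(t-u)^\mu\|J_{r,u}\|_m .$$
The Riemann sums of $\Xi$ converge to $\int dA\,J$. On an interval $I=[r,r+\eta]\subset[1,2]$, Proposition~\ref{p:ssl} therefore gives
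$$[J]_{\mu,m;I}\le C+C\|J_r\|_m+C\eta^\mu[J]_{\mu,m;I}.$$
The left-hand side is finite because $f'\in C^\infty_b$. Choosing $\eta$ small and iterating over a bounded number of intervals, we get $[J]_{\mu,m;[1,2]}\le C$. Kolmogorov's criterion gives $\E|J|_\infty^m\le C$. The argument is unchanged under $\P(\cdot\,|A')$ for $A'\in\F_s$, which proves the conditional bound.
\end{proof}

\begin{lemma}\label{l:onto}
Let $R$ be as in Lemma~\ref{l:rec}. There are a bounded set $\mathcal Q\subset\R^{2d}$, a point $o\in\R^d$ and $c>0$, which may also depend on $r_0$, with the following property. For every regular solution and every $s$, there is an event $G_s\in\F_{s+2}$ with $\P(G_s^c|\F_s)\le1/100$ such that, on the intersection of $G_s$ with
\begin{equation}\label{near2}
\Bigl\{|X_s|+\sup_{0\le r\le2}|B_{s,s+r}|\le R\Bigr\},
\end{equation}
every Borel set $E\subset D(o,1)$ satisfies
$$|\{z\in\mathcal Q:X^z_2\in E\}|\ge c|E|^2 .$$
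Here $|\cdot|$ denotes Lebesgue measure.
\end{lemma}

\begin{proof}
Let $r_1\ge1$ and $z_*\in\R^d$ be parameters, to be chosen in this order. The constants $C,C_1,C_2$ below depend on neither of them. Put
$$\mathcal Q:=D(z_*,1)\times D(0,r_1),\qquad\Lambda(z_1):=\int_{D(0,r_1)}\bigl(1+|K^z|_\infty^m+|J^z|_\infty^m\bigr)dz_2 .$$
Let $\bar\Lambda$ be the average of $\Lambda$ over $D(z_*,1)$. By Lemma~\ref{l:jac}, $\E^s\bar\Lambda\le C_1r_1^d$. We take $G_s:=\{\bar\Lambda\le100C_1r_1^d\}$.

From now on we work on the intersection of $G_s$ and \eqref{near2}. At least half of the points $z_1\in D(z_*,1)$, in measure, satisfy $\Lambda(z_1)\le200C_1r_1^d$. Fix such a point.

\textbf{Step 1: comparison with a deterministic path.} Differentiating the equation for $\hat X^z$ gives $|\partial_{z_2}K^z|_\infty\le C(1+|J^z|_\infty)$. Every point of $D(0,r_1)$ lies in a unit ball contained in $D(0,r_1)$. As $m>d$, Morrey's inequality on these balls gives
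$$\sup_{|z_2|\le r_1}|K^z|_\infty\le C\Lambda(z_1)^{1/m}\le Cr_1^{1/2}.$$
Put $p:=y^{0,z_*}_1$ and $o:=y^{p,0}_1$. We apply Lemma~\ref{l:det} on $[0,2]$ with $\eta_t=K_t^z+B_{s,s+t}+(z_1-z_*)\psi_t$, and obtain
\begin{equation}\label{close}
|\hat X^z_{1+t}-y^{p,z_2}_t|\le C_2r_1^{1/2},\qquad t\in[0,1],\ |z_2|\le r_1 .
\end{equation}

\textbf{Step 2: the ball is covered.} Choose $r_1$ so that $c_0r_1>C_2r_1^{1/2}+1$. For $x\in D(o,1)$ and $|z_2|=r_1$, Lemma~\ref{l:bump} and \eqref{close} give $\langle\hat X_2^z-x,z_2\rangle<0$. By Brouwer's theorem, there is $z_2\in D(0,r_1)$ with $\hat X^z_2=x$.

\textbf{Step 3: the path avoids the singular region.} Since $F(0)=0$, we have $y^{0,0}=0$, and Lemma~\ref{l:bump} gives $|p|\ge c_0|z_*|$. Moreover, $|y^{p,0}_t|\ge e^{-L}|p|$ and $|y^{p,z_2}_t-y^{p,0}_t|\le Cr_1$ for $t\le1$ and $|z_2|\le r_1$. By \eqref{close}, we can choose $z_*$ so large that $|\hat X^z_t|>r_0+1$ for all $t\in[1,2]$ and $|z_2|\le r_1$. Then $\hat X^z=X^z$ for these $z_2$.

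\textbf{Step 4: the measure bound.} Let $S:=\{z_2\in D(0,r_1):X_2^z\in E\}$. By Steps 2 and 3, the $C^1$ map $z_2\mapsto\hat X^z_2$ sends $S$ onto $E$. The area formula and the Cauchy--Schwarz inequality give
$$|E|\le\int_S|\det J_2^z|\,dz_2\le|S|^{1/2}\Lambda(z_1)^{1/2}.$$
Thus $|S|\ge c|E|^2$. Integrating over the admissible points $z_1$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exp}]
Let $t$ be large. We use the splitting of Lemma~\ref{l:split}(b) with $t_1=\lceil t/2\rceil$, $\ell=2$ and $N=\lfloor t/8\rfloor$. Let $Z^j\in\R^{2d}$ be the Gaussian vector defining $\zeta^j$, and fix $R'$ with $\P(|Z^j|>R')\le1/100$.

Let $X$ be a regular solution. Call an index $j$ \emph{good} if \eqref{near} holds, $G_{t_j}$ occurs, and $|Z^j|\le R'$. The first condition is controlled by Lemma~\ref{l:rec}(ii). By the Azuma--Hoeffding inequality, each of the other two fails for more than $N/10$ indices with probability at most $e^{-cN}$. So at least $2N/3$ indices are good, outside an event of probability
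$$p_X\le4e^{-cN}+\P(|X_0|>e^{\kappa t/2}).$$

Let $q$ be the density of $aZ$, and let $X^z$ be defined with $s=t_j$. We have $B_{t_j,t_j+\cdot}=\Phi^j+\zeta^j$ on $[0,2]$. Hence
$$Q(X_{t_j},\Phi^j)(E)=\int_{\R^{2d}}\mathbf 1(X^z_2\in E)\,q(z+aZ^j)\,dz .$$
If $j$ is good, then $q(z+aZ^j)$ is bounded below on $\mathcal Q$ by a positive constant. By Lemma~\ref{l:onto}, for a suitable $c_1>0$ the pair $(X_{t_j},\Phi^j)$ then belongs to
$$\G:=\bigl\{(x,\gamma):Q(x,\gamma)(E)\ge c_1|E|^2\text{ for all Borel }E\subset D(o,1)\bigr\}.$$

If $(x,\gamma),(y,\gamma)\in\G$, then for every Borel $E\subset\R^d$
$$Q(x,\gamma)(E^c)+Q(y,\gamma)(E)\ge c_1\bigl(|D(o,1)\setminus E|^2+|D(o,1)\cap E|^2\bigr)\ge\frac{c_1}2|D(o,1)|^2 .$$
This is \eqref{over}. Lemma~\ref{l:coup} now gives \eqref{two} for regular solutions, with $e^{-ct}$ in place of $\exp(-ct^{2H})$. We pass to the limit by Proposition~\ref{p:appr}, take $Y=X^*$, and use \eqref{mom}, as in the proof of Theorem~\ref{t:main}.
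\end{proof}

\appendix
\section{Proofs of two standard lemmas}\label{s:app}

\begin{proof}[Proof of Lemma~\ref{l:ent}]
We may assume that the right-hand side is finite. By Fubini's theorem and the Beta integral, a constant multiple $v$ of $\mathcal Iu$ satisfies
$$a\int_0^t(t-r)^{H-\frac12}v_r\,dr=\int_0^tu_r\,dr .$$
Let $v^k$ equal $v$ until $\int_0^t|v_r|^2dr$ reaches $k$, and zero afterwards. Put $V^k_t:=V_t+a\int_0^t(t-r)^{H-1/2}v^k_r\,dr$.

By Girsanov's theorem, there is a measure $\P^k$, equal to $\P$ on $\F_0$, under which $w+\int_0^\cdot v_r^k\,dr$ is an $(\F_t)$-Brownian motion, and $\Ent(\P|\P^k)=\frac12\E\int_0^T|v_r^k|^2dr$. Under $\P^k$, the pair $(\xi,V^k)$ has the law that $(\xi,V)$ has under $\P$. Therefore
$$\Ent\bigl(\law(\xi,V^k)\,|\,\law(\xi,V)\bigr)\le\frac12\,\E\int_0^T|v_r|^2dr .$$
Almost surely, $V^k=V+\int_0^\cdot u_r\,dr$ for large $k$. The claim follows from the lower semicontinuity of relative entropy.
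\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:reg}]
We may assume that the seminorms are finite. Given $\F_s$, the vector $V_r$ is Gaussian with covariance $a^2(r-s)^{2H}(2H)^{-1}\mathrm{Id}$. The standard heat kernel bounds in $\C^\nu$ give, for $\F_s$-measurable $x,y$ and $\eta\in\{\frac12,1\}$,
\begin{align}
|\E^sh(V_r+x)|&\le C\|h\|_{\C^\nu}(r-s)^{\nu H},\label{hk1}\\
|\E^s(h(V_r+x)-h(V_r+y))|&\le C\|h\|_{\C^\nu}|x-y|^\eta(r-s)^{(\nu-\eta)H}.\label{hk2}
\end{align}
Put $\Xi^\phi_{s,t}:=\int_s^t\E^sh(g_r+V_r+\phi_s)\,dr$. By \eqref{hk1}, $|\Xi^\phi_{s,t}|\le C\|h\|_{\C^\nu}(t-s)^{1+\nu H}$. Next,
$$\E^s(\Xi^\phi_{s,t}-\Xi^\phi_{s,u}-\Xi^\phi_{u,t})=\E^s\int_u^t\E^u\bigl(h(g_r+V_r+\phi_s)-h(g_r+V_r+\phi_u)\bigr)dr .$$
By \eqref{hk2} with $\eta=1$, the $L_m$ norm of this expression is at most
$$C\|h\|_{\C^\nu}[\phi]_{\mu,m}(t-s)^{1+(\nu-1)H+\mu}.$$
The singularity is integrable because $(\nu-1)H>-\mu\ge-1$. By \eqref{numu}, Proposition~\ref{p:ssl} applies.

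To identify the limit, note that $\int_s^th(g_r+V_r+\phi_r)\,dr-\Xi^\phi_{s,t}$ is a sum of two terms. One has zero conditional mean given $\F_s$ and is bounded by $2\sup|h|\,(t-s)$. The other has $L_m$ norm at most $\sup|\nabla h|\,[\phi]_{\mu,m}(t-s)^{1+\mu}$. Summed over a partition, both tend to zero in $L_2$ with the mesh. This proves \eqref{reg1}.

For \eqref{reg2}, we apply Proposition~\ref{p:ssl} to $\Xi^\phi-\Xi^{\tilde\phi}$. By \eqref{hk2} with $\eta=\frac12$,
$$\|\Xi_{s,t}^\phi-\Xi_{s,t}^{\tilde\phi}\|_m\le C\|h\|_{\C^\nu}\|\phi_s-\tilde\phi_s\|_m^{1/2}(t-s)^{1+(\nu-\frac12)H},$$
and the exponent of $t-s$ exceeds $\frac12$. The second hypothesis of the proposition follows by adding the bounds obtained above for $\phi$ and $\tilde\phi$.
\end{proof}

\end{document}
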